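\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}

\title{Minimizing Norms of Flow Time Online on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\em flow time scheduling}, jobs arrive over time and must be processed so as to minimize an $\ell_q$-norm of the times they spend in the system. Consider algorithms that assign every job to a machine on arrival and have $(1+\eps)$ times the speed of the optimum, for a fixed $\eps>0$. On identical machines, the competitive ratio for unweighted jobs does not depend on $q$ (Chekuri {\em et al.}, STOC 2004). On unrelated machines it is $\Theta(q)$ (Anand, Garg, and Kumar, SODA 2012). For {\em related} machines, which differ only in speed, no bound better than $O(q)$ was known for finite $q$. We settle the dependence on $q$ for related machines:
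\begin{itemize}
\item {\em Weighted $\ell_q$-norms.} For every $q\in[1,\infty]$, we give a deterministic $(1+\eps)$-speed algorithm with competitive ratio $\mathrm{poly}(1/\eps)$, independent of $q$. It dispatches jobs on arrival and never migrates them, and it competes with an optimum that may migrate jobs.
\item {\em Lower bounds.} With speed below $2$, no schedule is good for all $\ell_q$-norms at once, even for unweighted jobs. Moreover, there is a fixed convex function $g$ for which no constant speed gives a bounded competitive ratio for $\sum_j w_j g(F_j)$. Neither obstacle arises on a single machine.
\end{itemize}
The algorithm makes each job pay for its machine with capacity from the recent past, taken from an interval that we call its {\em trailing window}. These intervals are nested in the order in which jobs arrive, which lets us compare with the optimum by a volume argument.
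\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em flow time} of a job is the time from its release to its completion. The $\ell_q$-norms of flow times, studied by Bansal and Pruhs~\cite{BP10}, interpolate between the average quality of service ($q=1$) and the service given to the worst-off job ($q=\infty$). Their weighted versions admit no constant-competitive algorithm even on one machine~\cite{BP10,BC09,BCM98}. The standard goal is therefore a {\em scalable} algorithm: one with a bounded competitive ratio when its machines are faster by a factor of $1+\eps$, for any $\eps>0$~\cite{KP00}. Scalable algorithms whose ratio is independent of $q$ are known for weighted jobs on one machine~\cite{BP10} and for unweighted jobs on identical machines~\cite{CGKK04}. For unrelated machines, Im and Moseley~\cite{IM11} gave a scalable algorithm, and Anand, Garg, and Kumar~\cite{AGK12} obtained the ratio $O(q/\eps^{2+1/q})$ (see also~\cite{Thang13}). These multi-machine algorithms use {\em immediate dispatch}: a job is assigned to a machine when it arrives and stays there. For such algorithms, a ratio of $\Omega(q)$ is unavoidable on unrelated machines~\cite{AGK12}.

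{\em Related} machines, where each machine has its own speed, lie between these two models. To our knowledge, the best bound for them has been the $O(q)$ inherited from unrelated machines. The one exception is $q=\infty$, where Anand {\em et al.}~\cite{ABFGK17} gave a scalable $O(\eps^{-3})$-competitive algorithm that holds jobs back before dispatching them. Thus it has been open whether the ratio must grow with $q$ on related machines.

\smallskip
We show that it need not. Our main result is {\em a scalable immediate-dispatch algorithm for the weighted $\ell_q$-norm of flow time on related machines whose competitive ratio is independent of $q$.} It covers all norms of flow time and of stretch, including maximum weighted flow time. The improvement is in the dependence on $q$, and for $q=\infty$ in the use of immediate dispatch. Our dependence on $1/\eps$ is polynomial, but of higher degree than in~\cite{AGK12,ABFGK17}.

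\smallskip
To explain the approach, write the $q$th power of the objective as $\sum_j p_j(u_jF_j)^q$, where $p_j$ is the size of job $j$, $F_j$ is its flow time, and $u_j$ is a suitable {\em urgency}. It suffices to bound, for every threshold $\theta$, the total size of the jobs with $u_jF_j>\theta$. For a single threshold, each job has a deadline, and the machines fast enough to meet it form a prefix of the speed order. This suggests the classical {\em slowest-fit} rule~\cite{AAFPW97}: use the slowest suitable machine that has room. However, plain slowest-fit is not constant-competitive for flow time~\cite{BCl16}, since different machines fill up at different times. Anand {\em et al.}~\cite{ABFGK17} apply the rule within nested time intervals, dispatching jobs when their interval ends. We build on this idea, but face two further difficulties.

First, we cannot wait for an interval to end. Instead, as in a token bucket, we let a job pay for its machine with capacity that accrued in the past. We choose the interval from which it pays so that any earlier interval that meets it is contained in it. As a result, a job that finds no room can only have been displaced by jobs with intervals inside its own.

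Second, one schedule must serve all thresholds, and we cannot afford a separate share of the speed for each. We keep a separate {\em ledger} of capacity for each threshold $2^k$. A job that finds no room at one threshold moves to the next. When it finally succeeds, it also cancels an equal amount of {\em future} capacity in all lower ledgers of its machine. This keeps the machines from being overloaded. Cancellations can push more jobs upward, which causes more cancellations, but we show that the extra speed limits the total effect to a factor of $O(1/\eps)$ in volume.

\medskip
\noindent
{\bf Preliminaries and Results:}
There are $m$ machines with known speeds $s_1\ge\dots\ge s_m>0$. Finitely many jobs arrive online. Job $j$ is revealed at its release time $r_j\geq 0$, with its size $p_j>0$ and weight $w_j>0$. Machine $i$ performs $s_i$ units of work per unit of time. Preemption is allowed, but at any time a machine runs at most one job and a job runs on at most one machine. If $j$ completes at time $C_j$, its flow time is $F_j=C_j-r_j$. The weighted $\ell_q$-norm objective is
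\[
\Big(\sum_j w_jF_j^q\Big)^{1/q}\quad\text{for }1\le q<\infty,\qquad\text{and}\qquad \max_j w_jF_j\quad\text{for }q=\infty .
\]
Norms of the stretch $F_j/p_j$ are special cases. An $s$-speed algorithm runs machine $i$ at speed $s\cdot s_i$. It is compared with an offline schedule that uses the original speeds and may migrate jobs. Throughout, we fix $\eps\in(0,1]$ and set
\[
N:=\lceil 16/\eps\rceil\ge 16 .
\]

\begin{theorem}
\label{thm:norm}
(Sections~\ref{sec:dispatch} and~\ref{sec:process}) For every $q\in[1,\infty]$, there is a deterministic $(1+\eps)$-speed immediate-dispatch algorithm for the weighted $\ell_q$-norm of flow time on related machines with competitive ratio at most $4N^{6+2/q}=O(\eps^{-8})$.
\end{theorem}

We derive this from a stronger statement that does not involve $q$. Suppose each job arrives with an urgency $u_j>0$. The {\em volume} of a set $A$ of jobs is $p(A):=\sum_{j\in A}p_j$. Let $F_j$ be the flow times of the algorithm and $F_j^*$ those of an arbitrary offline schedule, and define
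\[
V(\theta):=p(\{j: u_jF_j>\theta\}),\qquad V^*(\theta):=p(\{j: u_jF^*_j>\theta\}).
\]

\begin{theorem}
\label{thm:tail}
(Sections~\ref{sec:dispatch} and~\ref{sec:process}) There is a deterministic $(1+\eps)$-speed immediate-dispatch algorithm for related machines such that, for every offline schedule and every $\theta>0$,
\[
V(4N^6\theta)\le N^2\cdot V^*(\theta).
\]
\end{theorem}

Our algorithm uses $q$ to set the urgencies, whereas the algorithms of~\cite{BP10,CGKK04} do not need to know $q$. Also, on one machine, Im, Moseley, and Pruhs~\cite{IMP14} showed that speed $2+\eps$ gives a constant ratio for $\sum_jw_jg(F_j)$, for every non-decreasing cost function $g$. We show that neither feature extends to related machines.

\begin{theorem}
\label{thm:lower}
The following hold for related machines with two distinct speeds, even if migration is allowed.
\begin{enumerate}
\item (Section~\ref{sec:general}) Let $g(x)=e^{x^2}-1$. For every $s\ge1$, every $s$-speed online algorithm, deterministic or randomized, has unbounded competitive ratio for $\sum_jw_jg(F_j)$.
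\item (Appendix~\ref{app:allnorms}) For all $1\le s<2$ and $c\ge1$, there is an instance with unit weights on which no $s$-speed schedule is within a factor of $c$ of the optimum for both $q=1$ and $q=\infty$.
\end{enumerate}
\end{theorem}

\smallskip
\noindent
{\bf Related Work.}
We mention only the results closest to ours, and refer to~\cite{PST04} for background. For $q=1$, the first scalable algorithm on unrelated machines is due to Chadha {\em et al.}~\cite{CGKM09}. Its ratio was improved to $O(1/\eps)$ in~\cite{AGK12}. Im {\em et al.}~\cite{IKMP14} gave a scalable migratory algorithm for $q=1$ that does not need to know job sizes. Without extra speed, related machines admit a polylogarithmic ratio for total flow time~\cite{GK06} and a constant ratio for unweighted maximum flow time~\cite{BCl16}; both algorithms delay dispatching. On unrelated machines, maximum weighted flow time has a lower bound of $\Omega(\log m)$ at any constant speed~\cite{ABFGK17}, so Theorem~\ref{thm:tail} cannot hold there. For general costs on one machine, constant speed is known to be insufficient when each job has its own cost function~\cite{IMP14}. The first part of Theorem~\ref{thm:lower} gets the same conclusion from a common cost function and two machine speeds.

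\smallskip
\noindent
{\bf Roadmap.}
Section~\ref{sec:windows} constructs trailing windows. Section~\ref{sec:dispatch} gives the rule that assigns jobs to machines and compares it with the offline schedule. Section~\ref{sec:process} analyzes the processing on each machine and completes the proofs of Theorems~\ref{thm:norm} and~\ref{thm:tail}. The lower bounds are in Section~\ref{sec:general} and Appendix~\ref{app:allnorms}.

\section{Trailing Windows}
\label{sec:windows}

A job that arrives at time $r$ and has a time allowance $X$ will pay for its machine from an interval before $r$. We want this interval to be much longer than $X$, to end close to $r$, and to be compatible with the intervals of earlier jobs. We write $|\cdot|$ for Lebesgue measure. Intervals may contain negative times.

\begin{definition}
A system of {\em trailing windows} assigns to every $r\in\mathbb R$ and $X>0$ an interval $W(r,X)=[a,b)$ such that:
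\begin{itemize}
\setlength{\itemsep}{0pt}
\item {\bf Property 1}: $b-a\ge NX$ and $W(r,X)\subseteq[r-2N^4X,\,r)$.
\item {\bf Property 2}: $r+X\le b+3(b-a)/N$.
\item {\bf Property 3}: If $r\le r'$ and $W(r,X)$ intersects $W(r',X')$, then $W(r,X)\subseteq W(r',X')$.
\end{itemize}
\end{definition}

Note that {\bf Property 3} makes no assumption on $X$ and $X'$. In particular, any two windows are nested or disjoint.

\begin{lemma}
\label{lem:windows}
A system of trailing windows exists.
\end{lemma}
\begin{proof}
Let $d$ be the smallest number of the form $N^{2z}$, $z\in\mathbb Z$, with $d\ge X$. Then $d<N^2X$. Let $t:=d(\lfloor r/d\rfloor-1)$, so that $r-2d<t\le r-d$. Define
\[
a:=\text{the largest multiple of $N^2d$ that is at most } t-Nd,\qquad b:=\min\{t,\ a+N^2d\}.
\]
Both $a$ and $b$ are multiples of $d$, and $Nd\le t-a<(N^2+N)d$.

We have $b-a\ge Nd\ge NX$, $b<r$, and $r-a<(N^2+N+2)d\le 2N^4X$. This gives {\bf Property 1}.

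If $b=t$, then $r+X-b<3d\le3(b-a)/N$. Otherwise $b-a=N^2d$ and $t-b<Nd$, so $r+X-b<(N+3)d\le 3(b-a)/N$. This gives {\bf Property 2}.

For {\bf Property 3}, let $d',t',a',b'$ be the quantities for $(r',X')$, where $r\le r'$. There are three cases.
\begin{itemize}
\item If $d=d'$, both windows are prefixes of cells of the grid with spacing $N^2d$. If they intersect, then $a=a'$, and $t\le t'$ implies $b\le b'$.
\item If $d<d'$, then $a'$ and $b'$ are multiples of $N^2d$. The cell $[a,a+N^2d)$, which contains $[a,b)$, is therefore contained in $[a',b')$ or disjoint from it.
\item If $d>d'$, then $b$ is a multiple of $N^2d'$, and $b\le r-d\le r'-(N+2)d'<t'-Nd'$. By the definition of $a'$ we get $b\le a'$, so the windows are disjoint.\qedhere
\end{itemize}
\end{proof}

\section{Minimizing $\ell_q$-norms: Dispatching}
\label{sec:dispatch}

In this section, we assign to each job a machine and an integer {\em level}. Informally, a job at level $k$ should have $u_jF_j\le \mathrm{poly}(N)\cdot 2^k$. Let
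\[
\rho:=1+8/N\qquad\text{and}\qquad c_{ij}:=\frac{p_j}{\rho s_i}.
\]
For each machine $i$ and each $k\in\mathbb Z$, we maintain a {\em ledger} $(i,k)$. This is a copy of the real line in which every point is initially {\em free} and can later be {\em marked} by one job. Marks are permanent. Ledgers are used only for accounting, and do not say when a job is processed.

For a job $j$ and $k\in\mathbb Z$, define
\[
X_j(k):=N2^k/u_j\qquad\text{and}\qquad W_j(k):=W(r_j,X_j(k)).
\]
Machine $i$ is {\em eligible} for $j$ at level $k$ if $p_j/s_i\le X_j(k)$. The eligible machines form a prefix $1,\dots,e_j(k)$, where $e_j(k)=0$ if there are none.

\paragraph{Algorithm.}
Jobs are handled on arrival, with ties in any order. Job $j$ tries the levels $k$ in increasing order, starting at the least $k$ with $e_j(k)\ge1$. At level $k$, it tries the machines $i=e_j(k),e_j(k)-1,\dots,1$ in this order. It {\em fails} on $i$ if the free points of ledger $(i,k)$ in $W_j(k)$ have measure less than $c_{ij}$. At the first pair $(i,k)$ where it does not fail, job $j$ is assigned to machine $i$ with level $k$, and marks points as follows.
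\begin{itemize}
\item {\em Spending.} In ledger $(i,k)$, it marks the earliest free points of $W_j(k)$, of total measure $c_{ij}$.
\item {\em Cancelling.} In every ledger $(i,k')$ with $k'<k$, it marks the earliest free points of $[r_j,\infty)$, of total measure $c_{ij}$.
\end{itemize}
All marked sets are taken to be finite unions of intervals of the form $[x,y)$. The search terminates because $|W_j(k)|\to\infty$ as $k\to\infty$, while each earlier job $j'$ has marked a measure of at most $c_{1j'}$ in any ledger of machine $1$. The ledgers of a machine below the lowest level assigned so far are identical, and those above the highest are unmarked, so only finitely many need to be stored.

\paragraph{Analysis.}
Let $Y_k$ be the volume of the jobs whose level is greater than $k$. The rest of this section proves the following lemma.

\begin{lemma}
\label{lem:levels}
For every $k\in\mathbb Z$ and every offline schedule, $Y_k\le N\cdot V^*(2^k)$.
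\end{lemma}

Fix $k$. We consider only jobs of level at least $k$, since no other job marks a ledger $(i,k)$. We write $X_j,W_j,e_j$ for $X_j(k),W_j(k),e_j(k)$, and ``fails'' means ``fails at level $k$''. A job of level $k$ assigned to machine $i$ failed on machines $i+1,\dots,e_j$. A job of level greater than $k$ failed on all of $1,\dots,e_j$ (possibly $e_j=0$).

We identify a set of times at which each machine is congested. Let $Z_0:=\mathbb R$, and for $i=1,\dots,m$ let
\begin{equation}
\label{eq:Z}
Z_i:=\bigcup\big\{W_j:\ j\text{ failed on machine $i$ and }W_j\subseteq Z_{i-1}\big\}.
\end{equation}
Then $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_m$. Call job $j$ {\em confined} if $W_j\subseteq Z_{e_j}$, and let $Q$ be the set of confined jobs. We will show that the volume of $Q$ is more than the offline schedule can process in and near the congested times.

\begin{claim}
\label{clm:confined}
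Every job of level greater than $k$ is confined. A job $j$ of level $k$ that is assigned to machine $i$ is confined if $W_j\subseteq Z_i$.
\end{claim}
\begin{proof}
Put $i=0$ in the first case. In both cases, $W_j\subseteq Z_i$ and $j$ failed on machines $i+1,\dots,e_j$. Applying~\eqref{eq:Z} to these machines in turn gives $W_j\subseteq Z_{e_j}$.
\end{proof}

\begin{claim}
\label{clm:large}
$p(Q)\ge\rho\,(1-1/N)\sum_{i=1}^m s_i|Z_i|$.
\end{claim}
\begin{proof}
Fix $i\geq 1$. By {\bf Property 3}, $Z_i$ is the disjoint union of the distinct maximal windows in~\eqref{eq:Z}. Let $W_j$ be one of them, where $j$ failed on $i$. At the moment of this failure, the free points of ledger $(i,k)$ in $W_j$ had measure less than
\[
c_{ij}\le X_j\le |W_j|/N,
\]
by eligibility and {\bf Property 1}. Every other point of $W_j$ had been marked by an earlier job $j'$ assigned to machine $i$.

We check that $j'$ is confined. If $j'$ cancelled the point, its level is greater than $k$, and Claim~\ref{clm:confined} applies. If $j'$ spent the point, its level is $k$ and $W_{j'}$ intersects $W_j$. Since $r_{j'}\le r_j$, {\bf Property 3} gives $W_{j'}\subseteq W_j\subseteq Z_i$, and Claim~\ref{clm:confined} applies again.

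Hence the confined jobs assigned to $i$ mark a measure of at least $(1-1/N)|Z_i|$ in ledger $(i,k)$. Each such job $j'$ marks exactly $p_{j'}/(\rho s_i)$ in this ledger. Multiply by $\rho s_i$ and sum over $i$.
\end{proof}

\begin{claim}
\label{clm:small}
$(1-1/N)\big(p(Q)-V^*(2^k)\big)\le(1+3/N)\sum_{i=1}^m s_i|Z_i|$.
\end{claim}
\begin{proof}
For $i\ge1$, obtain $Z_i^+$ from $Z_i$ by replacing each maximal interval $[x,y)$ of $Z_i$ with $[x,\,y+3(y-x)/N]$. Then $|Z_i^+|\le(1+3/N)|Z_i|$.

Consider a confined job $j$ with $u_jF_j^*\le2^k$, that is, $F_j^*\le X_j/N$. Such jobs have volume at least $p(Q)-V^*(2^k)$. A machine that is not eligible for $j$ has speed less than $p_j/X_j$. Since $j$ runs on one machine at a time, the offline schedule performs at most $p_j/N$ of its work on these machines. The remaining work is performed on machines $i\le e_j$ during $[r_j,r_j+X_j]$. For such a machine, $W_j\subseteq Z_{e_j}\subseteq Z_i$, so {\bf Properties 1} and {\bf 2} give $[r_j,r_j+X_j]\subseteq Z_i^+$. The claim follows because machine $i$ performs at most $s_i|Z_i^+|$ work during $Z_i^+$.
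\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Since $N\ge16$, we have $\rho(1-1/N)^3\ge(1+8/N)(1-3/N)\ge1+3/N$. Claims~\ref{clm:large} and~\ref{clm:small} therefore give
\[
p(Q)-V^*(2^k)\le\frac{1+3/N}{\rho(1-1/N)^2}\cdot p(Q)\le(1-1/N)\cdot p(Q).
\]
Thus $p(Q)\le N\cdot V^*(2^k)$. By Claim~\ref{clm:confined}, $Y_k\le p(Q)$.
\end{proof}

\section{Minimizing $\ell_q$-norms: Processing}
\label{sec:process}

It remains to turn the bound on levels into a bound on flow times.

\paragraph{Algorithm.}
Machine $i$ runs at speed $(1+\eps)s_i$. It always processes an unfinished job of the highest urgency among those assigned to it, breaking ties by order of arrival. With the urgencies that we will choose for finite $q$, this is the Highest Density First rule used in~\cite{BP10}.

\paragraph{Analysis.}
We first show that the ledgers of a machine together admit work at rate only $\rho s_i$, up to a bounded burst. This is the purpose of cancelling.

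\begin{lemma}
\label{lem:arrivals}
Let $k\in\mathbb Z$, $u>0$, and $x\le y$. The jobs assigned to machine $i$ that have level at most $k$, urgency at least $u$, and release time in $[x,y]$ have volume at most
\[
\rho s_i\big(y-x+4N^52^k/u\big).
\]
\end{lemma}
\begin{proof}
Let $H_l:=2N^52^l/u$. We prove the following for every finite set $L\subseteq\mathbb Z$ and all $x\le y$, by induction on the size of $L$. If $A$ is a set of jobs assigned to $i$ with levels in $L$, urgencies at least $u$, and release times in $[x,y]$, then
\begin{equation}
\label{eq:induction}
\sum_{j\in A}c_{ij}\le y-x+\sum_{l\in L}H_l .
\end{equation}
This implies the lemma, since $\sum_{l\le k}H_l=4N^52^k/u$.

The inequality is trivial if $A$ is empty. Otherwise, let $l$ be the lowest level of a job in $A$. By {\bf Property 1}, the points spent by the level-$l$ jobs of $A$ lie in $[x-H_l,y)$. Let $\tau\in[x,y]$ be the larger of $x$ and the supremum of these points. Let $A_1$ consist of the level-$l$ jobs of $A$, together with the other jobs of $A$ that are released before $\tau$.

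We claim that all marks of $A_1$ in ledger $(i,l)$ lie in $[x-H_l,\tau]$. This holds for the level-$l$ jobs by the choice of $\tau$. Let $j\in A_1$ have a higher level. Since $x\le r_j<\tau$, some level-$l$ job $j'\in A$ spent a point $t\in(r_j,\tau]$. By {\bf Property 1}, $t<r_{j'}$, so $j'$ arrived after $j$. Hence $t$ was still free after $j$ had cancelled its points in ledger $(i,l)$. Since $j$ cancelled the earliest free points of $[r_j,\infty)$, all of them lie in $[r_j,t)$. This proves the claim.

The jobs $j\in A_1$ mark disjoint sets of measure $c_{ij}$ in ledger $(i,l)$, so $\sum_{j\in A_1}c_{ij}\le\tau-x+H_l$. The jobs in $A\setminus A_1$ have release times in $[\tau,y]$ and levels in $L\setminus\{l\}$. Adding the inductive bound for them gives~\eqref{eq:induction}.
\end{proof}

A job of low level may still be delayed by more urgent jobs of high level. The next lemma charges such delays to the volume of the high-level jobs.

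\begin{lemma}
\label{lem:flow}
For every $k\in\mathbb Z$, $V(2N^62^k)\le N\cdot Y_k$.
\end{lemma}
\begin{proof}
Call a job $j$ {\em late} if $u_jF_j>2N^62^k$, and {\em high} if its level is greater than $k$. Fix a machine $i$ and a late job $j$ assigned to it. Let $I_j=[x_j,C_j]$ be the longest interval ending at $C_j$ during which machine $i$ is continuously busy with jobs of urgency at least $u_j$. Then $x_j\le r_j$, so $|I_j|>2N^62^k/u_j$. Every job processed during $I_j$ is released in $I_j$, since otherwise $I_j$ could be extended to the left.

By Lemma~\ref{lem:arrivals}, the work done during $I_j$ on jobs that are not high is at most
\[
\rho s_i\big(|I_j|+4N^52^k/u_j\big)\le(1+8/N)(1+2/N)\,s_i|I_j|\le(1+11/N)\,s_i|I_j| .
\]
The total work done during $I_j$ is $(1+\eps)s_i|I_j|\ge(1+16/N)s_i|I_j|$. So high jobs receive a fraction of at least $5/(N+16)\ge2/N$ of this work.

Among the intervals $I_j$ of the late jobs on machine $i$, choose a minimal subfamily with the same union. No point lies in three of the chosen intervals, since one of the three would be covered by the other two. Every late job on machine $i$ is processed entirely within the union. Therefore the volume of these jobs is at most the sum, over the chosen intervals, of the work done in each. This sum is at most $(N/2)\cdot2=N$ times the volume of the high jobs on machine $i$. Summing over the machines proves the lemma.
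\end{proof}

We can now prove our two upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Given $\theta>0$, choose $k$ with $\theta\le2^k<2\theta$. Both $V$ and $V^*$ are non-increasing, so Lemmas~\ref{lem:flow} and~\ref{lem:levels} give
\[
V(4N^6\theta)\le V(2N^62^k)\le N\cdot Y_k\le N^2\cdot V^*(2^k)\le N^2\cdot V^*(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $\Gamma:=4N^6$. For finite $q$, run the algorithm with $u_j:=(w_j/p_j)^{1/q}$, so that $w_jF_j^q=p_j(u_jF_j)^q$. By Theorem~\ref{thm:tail},
\begin{align*}
\sum_jw_jF_j^q=\int_0^\infty q\theta^{q-1}V(\theta)\,d\theta
&=\Gamma^q\int_0^\infty q\theta^{q-1}V(\Gamma\theta)\,d\theta\\
&\le\Gamma^qN^2\int_0^\infty q\theta^{q-1}V^*(\theta)\,d\theta=\Gamma^qN^2\sum_jw_j(F_j^*)^q .
\end{align*}
Taking $q$th roots gives the ratio $4N^{6+2/q}$. For $q=\infty$, use $u_j:=w_j$ and let $\theta:=\max_jw_jF_j^*$. Then $V^*(\theta)=0$, so $V(\Gamma\theta)=0$, which means that $\max_jw_jF_j\le\Gamma\theta$.
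\end{proof}

\section{General Cost Functions}
\label{sec:general}

In this section, we prove the first part of Theorem~\ref{thm:lower}. Recall that $g(x)=e^{x^2}-1$. We may assume that the algorithm's speed $s$ is an integer. We build a sequence of jobs with deadlines that the algorithm cannot all meet. The weights are chosen so that, if the input stops at a missed deadline, this one miss costs far more than an entire offline schedule.

\smallskip
\noindent
{\em Instance.} Let $B:=16s^2$, and take a complete $B$-ary tree with $8s+1$ layers. Its number of nodes $M$ depends only on $s$. There is one fast machine of speed $8s$, and there are $M$ slow machines of speed $1$.

Let $T\ge B^{8s}$. Each node $v$ has a half-open interval $I_v$ of length $L_v\geq 1$. The root has $[0,T)$, and the children of a node split its interval into $B$ equal parts from left to right. Each node also has a number $\omega_v$. It is $0$ at the root, and child number $h\in\{0,\dots,B-1\}$ of $v$ gets
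\[
\omega_v+L_v^2/4+h\cdot4s^2(L_v/B)^2 .
\]
Node $v$ gives a job of size $2sL_v$ and weight $e^{\omega_v}$, released at the left end of $I_v$. We call the right end of $I_v$ its {\em deadline}. Let $J_v$ be the instance consisting of the jobs released strictly before the deadline of $v$.

\begin{lemma}
\label{lem:miss}
Every $s$-speed schedule of all $M$ jobs misses a deadline.
\end{lemma}
\begin{proof}
During $I_v$, job $v$ receives at most $sL_v$ work from the slow machines. To meet its deadline, it needs at least $sL_v$ work from the fast machine. The intervals in each layer partition $[0,T)$. So meeting all deadlines requires $(8s+1)sT$ work from the fast machine by time $T$, but this machine can perform only $8s^2T$.
\end{proof}

\begin{lemma}
\label{lem:offline}
For every node $v$, the optimal cost of $J_v$ is at most $M\exp(\omega_v+L_v^2/2)$.
\end{lemma}
\begin{proof}
For a node $z$, let $R_z:=[\omega_z,\ \omega_z+4s^2L_z^2]$. Since $B\cdot4s^2(L_z/B)^2=L_z^2/4$, the ranges of the children of $z$ tile the subinterval $[\omega_z+L_z^2/4,\ \omega_z+L_z^2/2]$ of $R_z$ from left to right. We give a schedule in which each job of $J_v$ costs at most $\exp(\omega_v+L_v^2/2)$.

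Run $v$ and its ancestors on the fast machine, with priority to deeper nodes. Such a job $z$ needs time $L_z/4$ and waits only for deeper ones, so its flow time is at most $(L_z/4)\sum_{h\ge0}B^{-h}\le L_z/2$. Its cost is at most $\exp(\omega_z+L_z^2/4)$. This is small enough for $z=v$. For a proper ancestor $z$, the nesting of the ranges gives $\omega_z+L_z^2/4\le\omega_v$.

Run every other job $z$ of $J_v$ on its own slow machine. Its flow time is $2sL_z$, so its cost is at most $\exp(\max R_z)$. If $z$ is a proper descendant of $v$, then $\max R_z\le\omega_v+L_v^2/2$. Otherwise $I_z$ lies to the left of $I_v$. Comparing the ranges of the children of their lowest common ancestor then gives $\max R_z\le\omega_v$.
\end{proof}

Now run any online algorithm on all $M$ jobs. By Lemma~\ref{lem:miss}, some node $v$ misses its deadline with probability at least $1/M$. The full instance and $J_v$ agree before this deadline, so the same is true on $J_v$. The expected cost on $J_v$ is therefore at least
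\[
e^{\omega_v}g(L_v)/M\ge\exp(\omega_v+L_v^2)/(2M).
\]
By Lemma~\ref{lem:offline}, the competitive ratio is at least $\exp(L_v^2/2)/(2M^2)$. Since $L_v\ge T/B^{8s}$, this tends to infinity with $T$, which proves the first part of Theorem~\ref{thm:lower}.

\appendix

\section{Impossibility of One Scalable Schedule for All Norms}
\label{app:allnorms}

Here we prove the second part of Theorem~\ref{thm:lower}. It shows that the algorithm in Theorem~\ref{thm:norm} must depend on $q$.

\smallskip
\noindent
{\em Instance.} Let $n\ge2$ be an integer. A small job of size $1$ is released at every integer time in $[0,n^3)$. A large job of size $n^2$ is released at every multiple of $n^2$ in $[0,n^3)$. All weights are $1$, and the total volume is $2n^3$. There is one fast machine of speed $1$, and there are $n^3$ slow machines of speed $1/n^2$.

\smallskip
One schedule runs the small jobs on the fast machine as they arrive, and then runs the $n$ large jobs there. Its total flow time is at most $n^3+n\cdot2n^3\le3n^4$. Another runs the large jobs on the fast machine and gives each small job its own slow machine. Its maximum flow time is $n^2$.

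Suppose that an $s$-speed schedule is within a factor of $c$ of both optima. A job with flow time $F_j$ receives at most $sF_j/n^2$ work from the slow machines, so these machines perform at most $3scn^2$ work in total. All jobs finish by time $n^3+cn^2$, so the fast machine performs at most $s(n^3+cn^2)$ work. Hence
\[
2n^3\le sn^3+4scn^2 .
\]
For $s<2$, this is false once $n>4sc/(2-s)$, which completes the proof.

\end{document}
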